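\documentclass{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{nthm}[equation]{Theorem}
\newtheorem{nprop}[equation]{Proposition}
\newtheorem{nlemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{ndefn}[equation]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
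\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\title{The homological projective dual of $\Sym^k\PP(V)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the homological projective dual of the orbifold $\Sym^k\PP(V)$ for every $k$ and every $V$, extending Rennemo's theorem for $k=2$.
The dual is a category of matrix factorisations obeying an explicit grade restriction rule.
Its linear sections differ from the derived categories of complete intersections in $\Sym^k\PP(V)$ only by explicit exceptional collections.

The main new ingredient is a symmetric Lefschetz decomposition of $\PP(V)^k$, which we prove is as small as possible.
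We show that it is full by deforming a convex function on the Picard lattice.
This answers a question of Mironov, and the argument applies to the powers of any variety with a rectangular Lefschetz decomposition.

When $k$ and $\dim V$ are coprime, the dual is the equivariant category for an action of the symmetric group $\fS_k$ on the derived category of a projective bundle over $\PP(V)^{k-1}$.
\end{abstract}

\section{Introduction}
Fix a vector space $V$ of dimension $n\ge2$, an integer $k\ge2$ and a subgroup $\Gamma\subseteq\fS_k$.
Put $P=\PP(V)^k$ and $\one=(1,\dots,1)\in\ZZ^k$.
A space $L$ of $\Gamma$-invariant multilinear forms on $V^k$, of dimension $l\ge1$, is a linear system of sections of $\cO(\one)$ on the stack $[P/\Gamma]$.
Let $X$ be its base locus.
The principal case is $\Gamma=\fS_k$, where $[P/\Gamma]=\Sym^k\PP(V)$ and $L\subseteq\Sym^kV^\vee$.
Rennemo \cite{Ren15} described $D^b(X)$ for $k=2$, and we describe it for all $k$.

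The answer is governed by a set of weights.
For $a\in\ZZ^k$, let $m(a)$ be the smallest entry, let $s_j(a)$ be the sum of the $j$ largest entries, and let $|a|=s_k(a)$.
Put
\[
\Phi(a)=(s_k,s_1,\dots,s_{k-1})\bigl(a-m(a)\one\bigr)\in\ZZ^k .
\]
Let $\Delta$ be the set of those $a$ at which $\Phi$ takes its lexicographically least value on the class $a+n\ZZ^k$.
It is stable under $\fS_k$ and under translation by $\pm\one$, and $\Delta_0=\{a\in\Delta\mid m(a)=0\}$ is finite.
The \emph{period} $o(a)$ is the least positive integer such that $a+o(a)\one$ is congruent modulo $n$ to a permutation of $a$.
It divides $n$, and it always equals $n$ if $\gcd(n,k)=1$.

Let $T=(\CC^*)^k$ and $G=T\rtimes\Gamma$.
Let $G$ act on $V^k$ in the obvious way and on $L$ through the character $(t_1\cdots t_k)^{-1}$, and let $T_0\subset T$ be the kernel of this character.
The function $W(v_1,\dots,v_k,f)=f(v_1,\dots,v_k)$ is a superpotential on the stack
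\[
\cZ_-=[V^k\times(L\setminus0)/G].
\]
The fibre of a factorisation at a point $(0,f)$ is a complex of $T_0$-representations, so its cohomology has weights in $\ZZ^k/\ZZ\one$.
We define $\cD_L\subset D^b(\cZ_-,W)$ to consist of the objects for which these weights lie in $\Delta$ for every $f$.

The $T$-weights of an irreducible representation $\rho$ of $G$ form one $\Gamma$-orbit, so $m(\rho)$, $o(\rho)$ and $|\rho|$ are well defined.
Our main result is:

\begin{nthm}\label{thm:main}
The category $\cD_L$ is the base change to $\PP(L)$ of the homological projective dual of $[P/\Gamma]$, taken with respect to the Lefschetz decomposition of Theorem \ref{thm:Lefschetz}.
If $X$ has codimension $l$, there is a triangulated category $\cC$ and there are semiorthogonal decompositions
\[
D^b(X)=\bigl\langle\,\cC,\ \{\cO_X(\rho)\}_{l\le m(\rho)<o(\rho)}\bigr\rangle,
\qquad
\cD_L=\bigl\langle\{\cK_\rho\}_{o(\rho)\le m(\rho)<l},\ \cC\,\bigr\rangle .
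\]
Here $\rho$ runs over the irreducible representations of $G$ with weights in $\Delta$, and both families are exceptional collections.
Furthermore:
\begin{itemize}
\item If $l\ge n$, then $D^b(X)$ embeds fully faithfully in $\cD_L$.
\item If $n/\gcd(n,k)<l<n$, then the common component $\cC$ is non-zero.
\item If $l\le n/\gcd(n,k)$, then $\cD_L$ embeds fully faithfully in $D^b(X)$.
\item If $l=n$ and $\gcd(n,k)=1$, then $D^b(X)\cong\cD_L$.
\end{itemize}
\end{nthm}

The objects $\cK_\rho$ are constructed in Section \ref{sec:staircase}.
The hypothesis on $X$ serves only to identify $D^b(X)$ with a factorisation category, and for that category the decompositions hold for every $L$.
For $k=2$ we have $\Delta=\{a\mid -n/2\le a_1-a_2\le n/2\}$.
If also $\Gamma=\fS_2$, then $\cD_L$ is the category of grade restricted Clifford modules by \cite[Prop.~7.1]{Ren15}, and we recover \cite[Thm.~1.1]{Ren15}.

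Our second result supplies the Lefschetz decomposition, in greater generality.
Let $M$ be a smooth projective variety with a rectangular Lefschetz decomposition
\[
D^b(M)=\langle\cB,\cB(1),\dots,\cB(n-1)\rangle,
\]
for instance $M=\PP(V)$ with $\cB=\langle\cO\rangle$.
Put $\cB_a=\cB(a_1)\boxtimes\cdots\boxtimes\cB(a_k)$.
Let $\cA_j\subset D^b(M^k)$ be generated by the $\cB_a$ with $a\in\Delta_0$ and $o(a)>j$.

\begin{nthm}\label{thm:Lefschetz}
There is an $\fS_k$-invariant Lefschetz decomposition
\[
D^b(M^k)=\langle\cA_0,\cA_1(\one),\dots,\cA_{n-1}((n-1)\one)\rangle,
\]
and it induces one of $D^b([M^k/\Gamma])$.
It is rectangular if and only if $\gcd(n,k)=1$.

For $M=\PP(V)$ it is optimal: if $\cA'_0,\cA'_1,\dots$ are the blocks of any $\fS_k$-invariant Lefschetz decomposition of $D^b(P)$ with respect to $\cO(\one)$, then
\[
\sum_{j<r}\rk K_0(\cA'_j)\ \ge\ \sum_{j<r}\rk K_0(\cA_j)\qquad\text{for all }r\ge1 .
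\]
In particular, $D^b(P)$ has an invariant rectangular decomposition of length $n$ if and only if $\gcd(n,k)=1$.
\end{nthm}

The optimality concerns invariant decompositions of $P$.
When $\gcd(n,k)>1$, we make no claim about decompositions of the stack which do not come from $P$.

Our third result describes $\cD_L$ geometrically.
Let
\[
Y=\{(v_1,\dots,v_{k-1},f)\mid f(v_1,\dots,v_{k-1},-)=0\}\subset\PP(V)^{k-1}\times\PP(L).
\]
Write $\cD^1_L$ for the category defined like $\cD_L$, but with $\Gamma$ replaced by the trivial group.

\begin{nthm}\label{thm:geometric}
The category $\cD_L$ is the category of $\Gamma$-equivariant objects in $\cD_L^1$.
If $Y$ has codimension $n$, then
\[
\cD^1_L=\langle D^b(\PP(L)),\dots,D^b(\PP(L)),D^b(Y)\rangle,
\]
with $\#\Delta_0-n^{k-1}$ copies of $D^b(\PP(L))$.
If moreover $\gcd(n,k)=1$, there are no such copies, so $\Gamma$ acts on $D^b(Y)$ and $\cD_L\cong D^b(Y)^\Gamma$.
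\end{nthm}

For $L=\Sym^kV^\vee$, contraction with $v_1\cdots v_{k-1}$ maps $L$ onto $V^\vee$.
Hence $Y$ has codimension $n$ and is a projective bundle over $\PP(V)^{k-1}$.
In the coprime case the dual of $\Sym^k\PP(V)$ is therefore $D^b(Y)^{\fS_k}$, although only $\fS_{k-1}$ visibly acts on $Y$.

\subsection{Proof of Theorem \ref{thm:main}}
As in \cite{Ren15}, we realise both sides as window subcategories of the factorisation category of $\cZ=[V^k\times L/G]$.
For $S\subset\ZZ^k$, the window $\cW(S)$ consists of the factorisations built from the line bundles $\cO(a)$ with $a\in S$.
We use
\[
S_+=\{a\in\Delta\mid 0\le m(a)<o(a)\},\qquad
S_-=\{a\in\Delta\mid 0\le m(a)<l\},
\]
and obtain
\[
D^b(X)\ \cong\ \cW(S_+)\ \supseteq\ \cC:=\cW(S_+\cap S_-)\ \subseteq\ \cW(S_-)\ \cong\ \cD_L .
\]
The equivalences are Propositions \ref{prop:Knorrer} and \ref{prop:windows}.
The complements of $\cC$ are found in Proposition \ref{prop:complements}, and the four listed consequences are deduced in Section \ref{sec:complements}.
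Proposition \ref{prop:HPD} identifies $\cD_L$ with the homological projective dual.

The difficulty is to show that the line bundles indexed by $S_+$ generate $D^b(P)$.
For $k=2$ one can push an arbitrary weight into the window with Koszul complexes.
For general $k$ we move the window instead.
The set $S_+$ consists of the minima of a convex function, one in each class modulo $n$.
We deform this function to one whose minima form the cube $[0,n-1]^k$.
Along a generic path the minima change one at a time, and a single change cannot destroy fullness.

\subsection{Related works}
Homological projective (HP) duality is due to Kuznetsov \cite{Kuz07}, and was extended to noncommutative settings in \cite{Ren17,Per}.
The case $k=2$, $n=l=5$ of Theorem \ref{thm:main} goes back to Hosono and Takagi \cite{HT}.
That the category of \cite{Ren15} is an HP dual in the formal sense is addressed in \cite{Ren17}.

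The closest work for $k\ge3$ is that of Mironov \cite{Mir}.
For $\gcd(n,k)=1$ he constructed the exceptional collection on $P$ underlying Theorem \ref{thm:Lefschetz}, and left its fullness open in general.
He found full invariant collections when $n=2$, when $k=3$ and $3\nmid n$, and when $k=n=3$, and proved minimality statements in these cases.
The lexicographic tie-breaking in the definition of $\Delta$ follows Fonarev's work on Grassmannians \cite{Fon}, and our complexes $K_\rho$ are analogues of his staircase complexes.
If symmetry is not required, $P$ has an obvious rectangular decomposition whose dual is $Y$; see \cite{Kuz07} and, for $k=2$, \cite{BBF}.
That decomposition does not descend to $\Sym^k\PP(V)$.

Windows for factorisation categories come from \cite{Seg,HL,BFK}.
They were applied to HP duality in \cite{BDFIK,Ren15,RS}, and by Doyle \cite{Doy} to Pl\"ucker embeddings.
Our method of removing weights by cones is taken from \cite[Sec.~5]{Ren15}.
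Lemma \ref{lem:tilting} is a version of arguments in \cite{ADS,Hir21}.
The convexity we use is a variant of Murota's $L^\natural$-convexity \cite{Mur}, and Borisov and Hua \cite{BH} proved fullness results for line bundles by moving a polytope in the Picard group.

\subsection{Conventions}
The ground field is $\CC$.
For $a,b\in\ZZ^k$ we write $a\le b$ if $a_i\le b_i$ for all $i$, and $a<b$ if moreover $a\ne b$.
Congruence is always modulo $n\ZZ^k$.
The indicator vector of $I\subseteq[k]=\{1,\dots,k\}$ is $e_I$.

A representation $U$ of $G$ defines a bundle $\cO(U)$ on each of our $G$-quotients.
Linear functions on the $i$-th copy of $V$ are sections of $\cO(e_{\{i\}})$, and those on $L$ are sections of $\cO(-\one)$.
We suppress cohomological shifts when describing the underlying bundle of a factorisation.

\section{Lefschetz decompositions}\label{sec:Lefschetz}
A Lefschetz decomposition is a semiorthogonal decomposition $\langle\cA_0,\cA_1(1),\dots\rangle$ with $\cA_0\supseteq\cA_1\supseteq\cdots$.
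It is rectangular if its non-zero blocks coincide.
This section proves Theorem \ref{thm:Lefschetz}, using two general facts about smooth projective varieties.
\begin{itemize}
\item Exterior products of the components of semiorthogonal decompositions form a semiorthogonal decomposition of the product \cite{Kuz11}.
So each $\cB_a$ is admissible, and the $\cB_a$ with $a$ in any translate of $[0,n-1]^k$ generate $D^b(M^k)$.
\item If a reductive group preserves the components of a semiorthogonal decomposition, then the equivariant objects lying over these components form a semiorthogonal decomposition of the equivariant derived category \cite{Ela}.
\end{itemize}

\begin{nprop}\label{prop:full}
The categories $\cB_a$ with $a\in S_+$, in any order refining $\le$, form a semiorthogonal decomposition of $D^b(M^k)$.
\end{nprop}
\begin{proof}
By Lemma \ref{lem:Delta}(1), each congruence class meets $S_+$ in exactly one point.
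This point lies in $[0,2n]^k$, and it is the unique point of its class in that cube at which $(\Phi(a),|a|)$ is lexicographically least.
By Lemma \ref{lem:convex} we may apply Proposition \ref{prop:exchange}.
\end{proof}

Order $S_+$ first by $m(a)$ and then by $|a|$.
The elements with $m(a)=j$ generate $\cA_j(j\one)$, so we get the Lefschetz decomposition of Theorem \ref{thm:Lefschetz}.
It descends to $[M^k/\Gamma]$ by the second fact above, and Lemma \ref{lem:Delta}(2) says when it is rectangular.
Optimality is proved in Section \ref{sec:optimal}.

\subsection{Crossed pairs}
In this subsection and the next we allow $k=1$, except when discussing $\Phi$.

\begin{ndefn}
Let $\varnothing\ne I\subseteq[k]$.
A pair $(a,b)$ is \emph{$I$-crossed} if $b_i\le a_i-n$ for $i\in I$ and $b_i\ge a_i$ for $i\notin I$.
We then put $a'=a-ne_I$ and $b'=b+ne_I$.
A real function $\phi$ on $\ZZ^k$, or on a cube in $\ZZ^k$, is \emph{exchange-convex} if
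\[
\phi(a')+\phi(b')\le\phi(a)+\phi(b)
\]
for all crossed pairs in its domain.
It is \emph{strictly} exchange-convex if the inequality is strict whenever $b\ne a'$.
\end{ndefn}

A cube containing $a$ and $b$ also contains $a'$ and $b'$, so the definition makes sense.
By the K\"unneth formula, $\RHom(\cB_a,\cB_b)=0$ as soon as $0<a_i-b_i<n$ for some $i$.
Hence
\begin{equation}\label{eq:Kunneth}
\RHom(\cB_a,\cB_b)=0\quad\text{unless $a\le b$ or $(a,b)$ is crossed.}
\end{equation}
On $P$, the group $\Ext^{>0}(\cO(a),\cO(b))$ is non-zero exactly when $(a,b)$ is $I$-crossed for some $I$, and it then lies in degree $(n-1)\#I$.

\begin{nlemma}\label{lem:convex}
Linear functions, the $s_j$, the components of $\Phi$, and $\sum a_i^2$ are exchange-convex.
The function $q(a)=\sum_{i<j}(a_i-a_j)^2$ is exchange-convex, with equality only if $I=[k]$ or $b=a'$.
The function $q+\sum a_i^2$ is strictly exchange-convex.
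\end{nlemma}
\begin{proof}
Linear functions give equality.
For $s_j$, choose $j$-element sets $A,B\subseteq[k]$ indexing the largest entries of $a'$ and $b'$.
With $r=\#(B\cap I)-\#(A\cap I)$ we have
\[
s_j(a')+s_j(b')=\sum_{i\in A}a_i+\sum_{i\in B}b_i+rn .
\]
If $r\le0$ we are done.
Otherwise there are at least $r$ indices in $(B\setminus A)\cap I$ and at least $r$ in $(A\setminus B)\setminus I$.
Move $r$ of the first kind from $B$ to $A$, and $r$ of the second kind from $A$ to $B$.
This raises $\sum_Aa_i+\sum_Bb_i$ by at least $rn$, and the result is at most $s_j(a)+s_j(b)$.
The components of $\Phi$ are $s_j(a)+j(s_{k-1}(a)-|a|)$, so they are exchange-convex too.

Put $x=a'-b$, so that $x_i\ge0$ for $i\in I$ and $x_i\le0$ for $i\notin I$.
The difference $\phi(a)+\phi(b)-\phi(a')-\phi(b')$ equals $2n\sum_{i\in I}x_i$ for $\phi=\sum a_i^2$.
For $\phi=q$ it equals
\[
2n\Bigl((k-\#I)\sum_{i\in I}x_i-\#I\sum_{i\notin I}x_i\Bigr).
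\]
The remaining claims follow.
\end{proof}

\subsection{Moving the window}

\begin{nprop}\label{prop:exchange}
Let $Q\subset\ZZ^k$ be a finite cube containing $[0,n-1]^k$, and let $F:Q\to\RR^r$ have exchange-convex components.
Suppose that each congruence class has a unique point in $Q$ at which $F$ is lexicographically least, and let $S$ be the set of these points.
Then $S$ contains no crossed pair, and the $\cB_a$ with $a\in S$, in any order refining $\le$, form a semiorthogonal decomposition of $D^b(M^k)$.
\end{nprop}
\begin{proof}
The strictly exchange-convex functions form an open convex cone $\Omega\subset\RR^Q$.
By Lemma \ref{lem:convex} it is non-empty, so its closure contains every exchange-convex function.
For an injective $\phi\in\Omega$, let $S_\phi$ be the set of its minima on the congruence classes.
A crossed pair $(a,b)$ in $S_\phi$ would have $b\ne a'$, since $a$ and $b$ are not congruent.
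Then $\phi(a')+\phi(b')<\phi(a)+\phi(b)$, contradicting minimality.
So $S_\phi$ contains no crossed pair, and the $\cB_a$ with $a\in S_\phi$ are semiorthogonal by \eqref{eq:Kunneth}.

Choose a generic $\phi_1\in\Omega$ close to $\sum\varepsilon^iF_i$, for a small $\varepsilon>0$.
Choose a generic $\phi_0\in\Omega$ close to $\sum(a_i-\frac{n-1}2)^2$.
Then $S_{\phi_1}=S$, and $S_{\phi_0}=[0,n-1]^k$, which generates.
The segment from $\phi_0$ to $\phi_1$ meets the hyperplanes $\{\phi(a)=\phi(b)\}$ one at a time.

When $S_\phi$ changes, two congruent points $a\ne b$ are both minimal in their class.
After swapping them if necessary, $I=\{i\mid b_i<a_i\}$ is non-empty, and $(a,b)$ is $I$-crossed.
Strict convexity and minimality force $b=a-ne_I$.
So $S_\phi$ passes between two sets $S_0\cup\{a\}$ and $S_0\cup\{a-ne_I\}$, and Lemma \ref{lem:step} finishes the proof.
\end{proof}

\begin{nlemma}\label{lem:step}
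Let $b=a-ne_I$ with $I\neq\varnothing$, and let $S_0$ be a finite set containing neither $a$ nor $b$.
Suppose that neither $S_0\cup\{a\}$ nor $S_0\cup\{b\}$ contains a crossed pair.
If the $\cB_c$ indexed by one of these sets generate $D^b(M^k)$, then so do those indexed by the other.
\end{nlemma}
\begin{proof}
Suppose that $S_0\cup\{a\}$ generates.
Let $\cN_2$ be generated by the $\cB_c$ with $c\in S_0$ and $c\ge a$, and let $\cN_1$ be generated by the other $\cB_c$ with $c\in S_0$.
By \eqref{eq:Kunneth} we have $D^b(M^k)=\langle\cN_1,\cB_a,\cN_2\rangle$.
No $c\ge a$ satisfies $c\le b$, so $\cB_b\subset\cN_2^\perp=\langle\cN_1,\cB_a\rangle$.

The category generated by $\cN_1$ and $\cB_b$ is admissible.
An object $E$ of its left orthogonal in $\langle\cN_1,\cB_a\rangle$ lies in $\cB_a$ and satisfies $\RHom(E,\cB_b)=0$.
Consider the cube
\[
\prod_{i\in I}[a_i-n,a_i-1]\times\prod_{i\notin I}[a_i-n+1,a_i].
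\]
Each of its points $c\ne b$ has $0<a_i-c_i<n$ for some $i$, so $\RHom(E,\cB_c)=0$.
The cube generates, hence $E=0$, and $S_0\cup\{b\}$ generates.

The converse is the same argument with the order and all arrows reversed.
\end{proof}

\subsection{The set $\Delta$}

\begin{nlemma}\label{lem:Delta}
Let $a\in\Delta$.
\begin{enumerate}
\item The entries of $a$ differ by less than $n$.
The elements of $\Delta$ congruent to $a$ form a chain $\cdots<a^-<a<a^+<\cdots$, unbounded in both directions.
We have $m(a^-)=m(a)-o(a)$ and $a^-=a-ne_J$, where $n\,\#J=k\,o(a)$.
\item The period $o(a)$ divides $n$.
On $\Delta$ its least value is $n/\gcd(n,k)$ and its greatest is $n$.
\item If $b\in\Delta$ and $(a,b)$ is $I$-crossed, then $I=[k]$ or $b=a-ne_I$.
In both cases $b\le a^-$.
\end{enumerate}
\end{nlemma}
\begin{proof}
(1) If $a_i\ge m(a)+n$, then subtracting $n$ from $a_i$ lowers the first component of $\Phi$, which is impossible.
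Two vectors have the same value of $\Phi$ exactly when one is a permutation of a translate of the other.
So the elements of $\Delta$ congruent to $a$ are the vectors $wa+t\one$, $w\in\fS_k$, which are congruent to $a$.
The $t$ which occur form the group $o(a)\ZZ$, and this group contains $n$.
For each such $t$, the vector is the unique one congruent to $a$ with entries in $[m(a)+t,m(a)+t+n-1]$.
These vectors form a chain, and $a^-$ corresponds to $t=-o(a)$.
As $o(a)\le n$, it has the form $a-ne_J$, and comparing sums gives $n\,\#J=k\,o(a)$.

(2) Put $g=\gcd(n,k)$.
By (1), $o(a)$ divides $n$ and is divisible by $n/g$.
The zero vector has period $n$.
The class containing each of $0,n/g,\dots,n-n/g$ exactly $k/g$ times has period $n/g$.

(3) By Lemma \ref{lem:convex} we have $\Phi(a')+\Phi(b')\le\Phi(a)+\Phi(b)$ in each component.
Lexicographically, $\Phi(a')\ge\Phi(a)$ and $\Phi(b')\ge\Phi(b)$.
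So both are equalities.
It follows that $q(a')=q(a)$ and $q(b')=q(b)$, and Lemma \ref{lem:convex} gives $I=[k]$ or $b=a'$.
In the first case $b\le a-n\one\le a^-$.
In the second case $b$ lies below $a$ in the chain.
\end{proof}

If $m(a)<o(a)$, then $a^-$ has a negative entry.
So part (3) gives the vanishing on which the later sections rest:
\begin{equation}\label{eq:vanishing}
\Ext^{>0}_P(\cO(a),\cO(b))=0\quad\text{for $a,b\in\Delta$ with $m(a)<o(a)$ and $b\ge0$.}
\end{equation}
In particular, the $\cO(a)$ with $a\in S_+$ form a full strong exceptional collection on $P$.

If $a\in\Delta_0$ has decreasing entries, comparing it with $a-ne_{\{1,\dots,i\}}$ gives $ka_i\le n(k-i)$.
When $\gcd(n,k)=1$, these inequalities define the first block of Mironov's collection.
That block has $n^{k-1}$ elements, as does $\Delta_0$, so his collection coincides with ours and is full.

\subsection{Optimality}\label{sec:optimal}
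Let $\cA'_j$ be the blocks of an $\fS_k$-invariant Lefschetz decomposition of $D^b(P)$, and let $H=SL(V)^k$.
The components are preserved by $H$, by the following rigidity argument (compare \cite{KO}).
If $E_j$ generates the $j$-th component, then the set of $h\in H$ with $\RHom(E_i,h^*E_j)=0$ for all $i>j$ is open and contains the identity.
Such $h$ preserve the filtration defined by the decomposition, and they generate the connected group $H$ as a semigroup.

The decomposition therefore lifts to $D^b([P/H])$.
We get a splitting $K=\bigoplus_jK_j$ of $K=K_0([P/H])$ into modules over the representation ring $R$ of $H$.
The centre of $H$ acts trivially on $P$, so $R$, $K$ and the $K_j$ are graded by its character group $(\ZZ/n)^k$.
The module $K$ is free on the $\cO(a)$ with $a\in[0,n-1]^k$, which gives one generator in each degree.
Specialising along $\dim:R\to\ZZ$ turns $K$ into $K_0(P)$, compatibly with the decompositions.
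So the projective module $K_j$ has rank $\rk K_0(\cA'_j)$.

The ring $R$ is the polynomial ring on the representations $\wedge^iV$, $0<i<n$, of the $k$ factors.
These generate a homogeneous ideal $\mathfrak m$ with $R/\mathfrak m=\ZZ$, and $K/\mathfrak mK$ is $\ZZ$ in each degree.
Hence each $a\in(\ZZ/n)^k$ has a unique \emph{level} $\lambda(a)=j$ such that $K_j/\mathfrak mK_j$ is non-zero in degree $a$.
Exactly $\rk K_0(\cA'_j)$ degrees have level $j$.

The function $\lambda$ is $\fS_k$-invariant.
For $j>0$, twisting by $\cO(-\one)$ maps $K_j$ into $K_{j-1}$, so $\lambda(a-\one)=\lambda(a)-1$ whenever $\lambda(a)>0$.
The sequence $t\mapsto\lambda(a+t\one)$ is periodic modulo $o(a)$.
If it takes a value $\ge r$, it takes all the values $0,\dots,r-1$.
So among any $o(a)$ consecutive terms, at least $\min(r,o(a))$ are smaller than $r$.
For our decomposition the level of $a\in S_+$ is $m(a)$, and this bound is attained.
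Summing over the cosets of $\ZZ\one$ in $(\ZZ/n)^k$ proves the inequality of Theorem \ref{thm:Lefschetz}.

Finally, $\sum_{a\in\Delta_0}o(a)=\#S_+=n^k$.
If $\gcd(n,k)>1$, this gives $\rk K_0(\cA'_0)\ge\#\Delta_0>n^{k-1}$, so the decomposition is not rectangular of length $n$.
This completes the proof of Theorem \ref{thm:Lefschetz}.

\section{Factorisation categories}
We follow the conventions of \cite[Sec.~3]{Ren15}.
An LG model $(\cX,W)$ is a smooth quotient stack with an action of a torus $\CC_R^*$ and a function $W$ of weight $2$.
Objects of $D^b(\cX,W)$ are represented by equivariant vector bundles with an endomorphism $d$ of weight $1$ satisfying $d^2=W$.
Morphisms are computed by the derived global sections of the sheaf Hom complex, and totalisations of finite exact complexes vanish.
The $\CC^*_R$-action may be modified by a central cocharacter of the gauge group without changing the category.
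Restriction to an invariant open substack is essentially surjective \cite[Lemma 5.4]{Ren15}.

\begin{nprop}[Kn\"orrer periodicity \cite{Isi,Shi,Hir17}]\label{prop:Knorrer}
Let $s$ be a regular section of a vector bundle $E$ on a smooth quotient stack, and let $\iota$ be the inclusion of its zero locus $\{s=0\}$.
Let $\pi$ be the projection from the total space of $E^\vee$.
Give the fibres $R$-charge $2$, and let $W$ be the function defined by $s$.
Then $\pi^*\iota_*:D^b(\{s=0\})\to D^b(E^\vee,W)$ is an equivalence.
\end{nprop}

We often use the following \emph{filtration argument}.
Suppose that a complex has a bounded auxiliary grading and that $d=d_0+d'$, where $d_0$ raises this grading by $1$ and $d'$ does not raise it.
If $d_0$ is acyclic, then so is $d$, since the top component of a cycle can be removed by subtracting a boundary.
All our varieties are toric, so their cohomology is computed by finite \v{C}ech complexes.
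Applying the argument to these complexes gives:

\begin{nlemma}\label{lem:Cech}
Let $\cE$ and $\cF$ be locally free factorisations.
If their underlying bundles have no higher Exts, then $\RHom(\cE,\cF)$ is computed by the complex of global homomorphisms.
If restriction to an open substack preserves all Ext groups between the underlying bundles, then it preserves $\RHom(\cE,\cF)$.
\end{nlemma}

\begin{nlemma}\label{lem:tilting}
Let $\Gamma$ act on a product of projective spaces $B$, and let $\cL$ be an equivariant very ample line bundle.
Let $E$ be the total space of a sum of copies of $\cL^{-1}$, with $R$-charge $2$ on the fibres and a fibrewise linear invariant superpotential $W$.
Let $\{\cL_s\}$ be a full strong exceptional collection of line bundles on $B$.
Suppose that $\cT=\bigoplus\cL_s$ is $\Gamma$-equivariant and that $\Ext_E^{>0}(\cT,\cT)=0$.
Then every object of $D^b([E/\Gamma],W)$ is represented by a factorisation whose underlying bundle is a sum of copies of the $\cL_s$.
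\end{nlemma}
\begin{proof}
By Lemma \ref{lem:Cech}, the objects with such a representative form a triangulated subcategory.
The variety $E$ is projective over an affine variety, $\cL$ is ample on it, and $\cT$ is a tilting bundle.
The algebra $A=\End_E(\cT)$ is noetherian and non-negatively graded by $\CC^*_R$.
Its finitely generated graded projective modules are sums of shifts of the $\Hom(\cT,\cL_s)$.

First let $\cF$ be a coherent factorisation whose underlying sheaf satisfies $\Ext^{>0}(\cT,\cF)=0$.
Then $N=\Hom(\cT,\cF)$ is a finitely generated graded $A\rtimes\Gamma$-module with an endomorphism squaring to $W$.
It has finite projective dimension over $A$, because the sheaf $\cF$ is perfect.
A surjection onto $N$ from a projective module $F$ extends to a surjection of factorisations from $F\oplus F[-1]$, with differential $(x,y)\mapsto(Wy,x)$.
Repeating this with the kernel gives a finite resolution of $N$ by factorisations which are projective over $A$.
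Applying $-\otimes_A\cT$ gives a finite resolution of $\cF$ by factorisations of the required form, and we totalise it.

For a general $\cF$, choose $r$ such that $\cF\otimes\cL^{j}$ has the above vanishing for all $j\ge r$.
With $U=H^0(B,\cL^r)^\vee$, the Koszul complex
\[
0\to\cO\to U\otimes\cL^r\to\wedge^2U\otimes\cL^{2r}\to\cdots
\]
is finite and exact.
Tensoring it with $\cF$ reduces us to the first case.
\end{proof}

\section{The GIT quotients}
Let $Z=V^k\times L$ and $\cZ=[Z/G]$, with the superpotential $W$ of the introduction and with $R$-charge $2$ on $L$.
The stack $\cZ$ has two GIT quotients for the character $t_1\cdots t_k$.
The negative one is $\cZ_-$.
The positive one, $\cZ_+$, is the locus where all $v_i$ are non-zero.

The stack $\cZ_+$ is the total space of $L\otimes\cO(-\one)$ over $[P/\Gamma]$.
If $X$ has codimension $l$, Proposition \ref{prop:Knorrer} gives
\[
D^b(X)\cong D^b(\cZ_+,W).
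\]

Since $Z$ is affine, morphisms between locally free factorisations on $\cZ$ are computed by global homomorphisms.
The cocharacter $t\mapsto((t,\dots,t),t^k)$ of $G\times\CC^*_R$ is central and contracts $Z$ to the origin.
By the graded Nakayama lemma, every equivariant bundle on $Z$ is therefore $\cO(U)$ for some representation $U$ of $G\times\CC^*_R$.

We call a factorisation $(\cO(U),d)$ \emph{minimal} if $d$ vanishes at the origin.
Every object has a minimal representative.
Indeed, if $U'\subset U$ is a complement to the kernel of $d|_0$, then $\cO(U')\oplus d\cO(U')$ is a contractible subfactorisation, and the quotient is minimal.
The \emph{weights} of an object are the $T$-weights of the cohomology of its fibre at the origin.
For a minimal factorisation these are the weights of $U$.

\section{Window categories}
For a $\Gamma$-stable set $S\subset\ZZ^k$, let $\cW(S)\subset D^b(\cZ,W)$ be the triangulated subcategory of objects with weights in $S$.
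The two results of this section are as follows.

\begin{nprop}\label{prop:windows}
\leavevmode
\begin{enumerate}
\item Restriction gives an equivalence $\cW(S_+)\to D^b(\cZ_+,W)$.
\item Let $\Delta'\subseteq\ZZ^k$ be stable under $\Gamma$ and under translation by $\pm\one$.
Restriction identifies $\cW(\{a\in\Delta'\mid0\le m(a)<l\})$ with the category of objects of $D^b(\cZ_-,W)$ whose weights at every point $(0,f)$ lie in $\Delta'$.
In particular, $\cW(S_-)\cong\cD_L$.
\end{enumerate}
\end{nprop}

\begin{nprop}\label{prop:complements}
Let $\cC=\cW(S_+\cap S_-)$, and let $\rho$ run over the irreducible representations of $G$ with weights in $\Delta$.
There are semiorthogonal decompositions
\[
\cW(S_+)=\bigl\langle\,\cC,\{\cE_\rho\}_{l\le m(\rho)<o(\rho)}\bigr\rangle,\qquad
\cW(S_-)=\bigl\langle\{\cK_\rho\}_{o(\rho)\le m(\rho)<l},\cC\,\bigr\rangle .
\]
The $\cE_\rho$ form an exceptional collection when ordered by increasing $|\rho|$, and the $\cK_\rho$ form one when ordered by decreasing $|\rho|$.
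If $X$ has codimension $l$, then $\cE_\rho$ corresponds to $\cO_X(\rho)$.
\end{nprop}

\subsection{Koszul factorisations}
For a representation $U$, put
\[
\cE_U=\cO(U)\otimes\wedge^\bullet\bigl(L\otimes\cO(-\one)\bigr).
\]
Its differential is the sum of contraction with the evaluation map $L\otimes\cO(-\one)\to\cO$ and exterior multiplication by the tautological section $p$ of $L\otimes\cO(-\one)$.
This is a minimal factorisation of $W$.
Its weights are the $a-j\one$, where $a$ is a weight of $U$ and $0\le j\le l$.
It restricts to zero on $\cZ_-$, where $p\ne0$.
If $X$ has codimension $l$, then on $\cZ_+$ it resolves the image of $\cO_X(U)$ under the Kn\"orrer functor, as in \cite[Lemma 4.2]{Ren15}.

The Koszul complex of $p$ resolves the structure sheaf of $V^k\times0$.
By the filtration argument, restricting a morphism to the summand $\cO(U)$ and setting $p=0$ therefore gives an isomorphism
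\begin{equation}\label{eq:HomE}
\RHom_\cZ(\cE_U,\cF)\cong\RHom_{[V^k/G]}(\cO(U),\cF|_{V^k\times0}).
\end{equation}

\begin{nlemma}\label{lem:kill}
Let $a$ be a maximal weight of $\cF\in D^b(\cZ,W)$ with respect to $\le$.
There is a map $\cE_U\to\cF$, where $U$ has weights in $\Gamma a$, whose cone has no weights in $\Gamma a$.
The weights of the cone which are not weights of $\cF$ lie in the sets $\Gamma a-j\one$ with $1\le j\le l$.

Dually, a minimal weight $a$ can be removed by a cone with an object vanishing on $\cZ_-$, and the new weights lie in the sets $\Gamma a+j\one$ with $1\le j\le l$.
\end{nlemma}
\begin{proof}
Take $\cF$ minimal, and let $U$ be the part of its fibre at the origin with weights in $\Gamma a$.
On $V^k\times0$ the differential maps $\cO(b)$ only to summands $\cO(c)$ with $c>b$, so it kills $\cO(U)$.
By \eqref{eq:HomE}, the inclusion of $\cO(U)$ lifts to a map $\cE_U\to\cF$.
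At the origin this map is an isomorphism on the parts with weights in $\Gamma a$, which gives the first claim.
For the second, apply the first to the factorisation $\cF^\vee$ of $-W$ and dualise.
\end{proof}

\subsection{Proof of Proposition \ref{prop:windows}}
(1) Let $a,b\in S_+$.
Forgetting $\Gamma$, the Ext groups from $\cO(a)$ to $\cO(b)$ on $\cZ_+$ are
\[
\bigoplus_{j\ge0}\Sym^jL^\vee\otimes\Ext^\bullet_P(\cO(a),\cO(b+j\one)).
\]
By \eqref{eq:vanishing} only degree $0$ occurs, and the degree $0$ part is the Hom space on $\cZ$.
Lemma \ref{lem:Cech} gives full faithfulness.
By Lemma \ref{lem:tilting}, every object on $\cZ_+$ is represented by a factorisation built from the $\cO(a)$ with $a\in S_+$.
It extends to $\cZ$ because the Hom spaces agree.

(2) The $T$-invariant local cohomology of $\cO(b-a)$ along $V^k\times0$ vanishes unless $b\ge a+l\one$.
This inequality is impossible if $m(a)$ and $m(b)$ lie in $[0,l-1]$.
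So restriction is fully faithful by Lemma \ref{lem:Cech}.

Extend a given object on $\cZ_-$ to an object $\cF$ on $\cZ$.
If $\cF$ has weights with $m(a)\ge l$, choose one with $|a|$ largest.
It is a maximal weight, and we remove it by Lemma \ref{lem:kill}.
The new weights $c$ have $|c|<|a|$ and $m(c)\ge0$, so after finitely many steps all weights have $m(a)<l$.
Dually, we remove the weights with $m(a)<0$, and this creates no weight with $m(a)\ge l$.
The process stops because the weights stay in finitely many cosets of $\ZZ\one$.
The restriction of $\cF$ to $\cZ_-$ has not changed.

Now take $\cF$ minimal.
Its restriction to $0\times L$ is a direct sum of $T_0$-isotypic parts, indexed by $\ZZ^k/\ZZ\one$.
Each part defines a minimal complex on $\PP(L)$ whose terms are sums of $l$ consecutive line bundles.
By Beilinson's theorem, such a complex is acyclic only if it is zero.
So a class in $\ZZ^k/\ZZ\one$ occurs as a weight at some point $(0,f)$ exactly when it contains a weight of $\cF$.
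This proves (2). \qed

\subsection{Staircase complexes}\label{sec:staircase}

\begin{nlemma}\label{lem:staircase}
Let $\rho$ be an irreducible representation of $G$ with weights in $\Delta$.
There is a bounded complex
\[
K_\rho=\bigl(\cdots\to\cO(U^{-2})\to\cO(U^{-1})\to\cO(\rho)\bigr)
\]
on $[V^k/G]$, with weights in $\Delta$ and with differential vanishing at the origin, such that:
\begin{enumerate}
\item For every $b\in\Delta$, the map $K_\rho\to\cO_0(\rho)$ to the skyscraper sheaf at the origin becomes a quasi-isomorphism after applying $\Hom_T(\cO(b),-)$.
\item Every weight $c$ of $U^{i}$, $i<0$, satisfies $a^-\le c<a$ for some weight $a$ of $\rho$.
\item If $\Gamma$ is trivial and $\rho$ is a character $a$ with $o(a)<n$, then $a$ and $a^-$ are the only weights of $K_a$ of period less than $n$.
\end{enumerate}
\end{nlemma}
\begin{proof}
After twisting by a multiple of $\one$ we may assume $m(\rho)\ge n$.
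Let $S=\{b\in\Delta\mid b\ge0,\ |b|\le h\}$, with $h$ so large that $S$ contains $S_+$ and the weights of $\rho$.
The algebra $A=\End(\bigoplus_{b\in S}\cO(b))$ is the same on $[V^k/T]$ as on $P$.
It is finite-dimensional and directed, so $A\rtimes\Gamma$ has finite global dimension.
Let $K_\rho$ be the complex of bundles corresponding to the minimal projective resolution of the simple $A\rtimes\Gamma$-module defined by $\rho$.
Then (1) holds for $b\in S$, and it holds trivially when $|b|>h$.

If $b\in\Delta$ has $m(b)<o(b)$, then \eqref{eq:vanishing} shows that the complex $\Hom(\cO(b),K_\rho)$ computes $\RHom_P(\cO(b),K_\rho)$.
For $b\in S_+$ this is zero, since $b$ is not a weight of $\rho$.
By Proposition \ref{prop:full}, $K_\rho$ is therefore exact on $P$.
It follows that $\Hom(\cO(b),K_\rho)$ is also acyclic when $m(b)<0$, which completes (1).

Forgetting $\Gamma$ keeps the resolution minimal, so for (2) and (3) we may assume that $\Gamma$ is trivial and $\rho=a$.
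The bound $c<a$ holds because $A$ is directed.

Call a weight $c$ of $K_a$ \emph{exposed} if it is the only weight $b$ of $K_a$ for which $(c^+,b)$ is crossed.
We claim that an exposed weight equals $a^-$.
The spectral sequence
\[
E_1^{i,j}=\Ext^j_P(\cO(c^+),K_a^i)
\]
converges to zero.
It has exactly one non-zero row with $j>0$, and $d_1$ vanishes on that row by minimality.
So the row $j=0$ is not exact, and (1) gives $c^+=a$.

By Lemma \ref{lem:Delta}(3), a minimal weight is exposed.
So $a^-$ is the unique minimal weight, which proves (2).

For (3), let $c$ be a weight with $o(c)<n$, and suppose that it is the smallest weight in its congruence class.
If $c$ is not exposed, then Lemma \ref{lem:Delta}(3) gives a weight $b\le c^+-n\one$.
By (2),
\[
|a|-k\,o(a)=|a^-|\le|b|\le|c|+k\,o(c)-kn .
\]
Both periods are at most $n/2$, so $|a|\le|c|$ and hence $c=a$.
This contradicts the choice of $c$, as $a^-$ is a weight.
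So $c=a^-$.
Every weight of period less than $n$ is thus congruent to $a$, and by (2) it is $a$ or $a^-$.
\end{proof}

\begin{nlemma}\label{lem:K}
There is a minimal factorisation $\cK_\rho$ on $\cZ$ with the same terms as $K_\rho$, such that for all $\cF\in\cW(\Delta)$
\begin{equation}\label{eq:HomK}
\RHom_\cZ(\cF,\cK_\rho)\cong\RHom_{[L/G]}(\cF|_{0\times L},\cO(\rho)).
\end{equation}
The same formula holds with $\cZ_-$ and $L\setminus0$ in place of $\cZ$ and $L$.
\end{nlemma}
\begin{proof}
Pull $K_\rho$ back to a complex $(K,d_0)$ on $\cZ$.
The set $\Delta$ is stable under translation by $\pm\one$.
So Lemma \ref{lem:staircase}(1) shows that $K\to\cO_{0\times L}(\rho)$ becomes a quasi-isomorphism after applying $\Hom_T(\cO(b),-)$, for every $b\in\Delta$.
Consequently
\[
\Hom^\bullet(K,K)\simeq\Hom^\bullet(K,\cO_{0\times L}(\rho)).
\]
This complex has no cohomology in negative degrees, and $W\cdot\mathrm{id}$ is null-homotopic because $W$ vanishes on $0\times L$.
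As in \cite[Sec.~7]{Eis}, we can thus solve successively
\[
d_0d_1+d_1d_0=W,\qquad d_0d_r+d_rd_0=-\sum_{0<i<r}d_id_{r-i}\quad(r\ge2).
\]
Here $d_r$ has homological degree $1-2r$ and polynomial degree $r$ along $L$.
Put $\cK_\rho=(K,\sum d_r)$.

The map $\cK_\rho\to\cO_{0\times L}(\rho)$ is closed, since the $d_r$ with $r\ge1$ do not land in degree $0$.
The filtration argument gives \eqref{eq:HomK}.
It also gives the formula over each $T$-invariant affine chart of $L\setminus0$, since localisation is exact.
The last claim follows.
\end{proof}

\subsection{The orthogonal complements}\label{sec:complements}
\begin{proof}[Proof of Proposition \ref{prop:complements}]
Let $l\le m(\rho)<o(\rho)$.
Then $\cE_\rho\in\cW(S_+)$.
By \eqref{eq:HomE}, $\RHom(\cE_\rho,\cF)=0$ unless $\cF$ has a weight $c\ge a$ for some weight $a$ of $\rho$.
Hence $\RHom(\cE_\rho,\cC)=0$.
For the same reason, if $|\rho'|\le|\rho|$, then $\RHom(\cE_\rho,\cE_{\rho'})=\Hom_G(\rho,\rho')$.
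So the $\cE_\rho$ form an exceptional collection.

If $\cF\in\cW(S_+)$ has weights with $m(a)\ge l$, we remove one with $|a|$ largest by Lemma \ref{lem:kill}.
The cone stays in $\cW(S_+)$, and after finitely many steps it lies in $\cC$.
This gives the first decomposition.

Now let $o(\rho)\le m(\rho)<l$.
Then $a^-\ge0$ for each weight $a$ of $\rho$, so $\cK_\rho\in\cW(S_-)$ by Lemma \ref{lem:staircase}(2).
By \eqref{eq:HomK}, $\RHom(\cF,\cK_\rho)=0$ unless $\cF$ has a weight $a+j\one$, with $j\ge0$ and $a$ a weight of $\rho$.
These vectors lie outside $S_+$, so $\RHom(\cC,\cK_\rho)=0$.
If $|\rho'|\le|\rho|$, the same formula gives $\RHom(\cK_{\rho'},\cK_\rho)=\Hom_G(\rho',\rho)$.
So the $\cK_\rho$ form an exceptional collection.

Let $\cF\in\cW(S_-)$ be minimal and not in $\cC$.
Choose a weight $a\notin S_+$ with $|a|$ largest, and let $U$ be the part of the fibre at the origin with weights in $\Gamma a$.
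No $a+j\one$ with $j>0$ is a weight of $\cF$, so the projection $\cF|_{0\times L}\to\cO(U)$ is a chain map.
By \eqref{eq:HomK} it lifts to a map from $\cF$ to a sum of shifts of objects $\cK_\rho$.
At the origin this map is an isomorphism on the parts with weights in $\Gamma a$.
Its cone lies in $\cW(S_-)$, has no weights in $\Gamma a$, and its new weights $c$ have $|c|<|a|$.
As $S_-$ is finite, repeating this brings us into $\cC$.
\end{proof}

This proves the decompositions in Theorem \ref{thm:main}.
The first, third and fourth listed consequences follow from Lemma \ref{lem:Delta}(2).

For the second, let $\gcd(n,k)>1$ and $l<n$.
We may assume that $\Gamma$ is trivial, since inducing a non-zero object of $\cW(S_+\cap S_-)$ gives a non-zero one.
The Koszul resolution of $\cO_X$ shows that the $\cO_X(a)$ with $a\in[0,n-1]^{k-1}\times[l,n-1]$ form an exceptional collection, ordered first by $a_k$.
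It has length $(n-l)n^{k-1}$.
The exceptional collection complementary to $\cC$ has length
\[
\sum_{a\in\Delta_0}\max(o(a)-l,0)<\frac{n-l}{n}\sum_{a\in\Delta_0}o(a)=(n-l)n^{k-1},
\]
where the inequality is strict because some period is less than $n$.
Comparing ranks in $K$-theory gives $\cC\ne0$.

\section{Equivalence with the homological projective dual}
Let $\iota:\cH\hookrightarrow[P/\Gamma]\times\PP(L)$ be the universal divisor of the linear system $L$.
Write $\cA_0\subset D^b([P/\Gamma])$ for the first block of the induced Lefschetz decomposition.
The base change to $\PP(L)$ of the HP dual category is
\[
\cD^\vee_L=\{E\in D^b(\cH)\mid\iota_*E\in\cA_0\boxtimes D^b(\PP(L))\},
\]
see \cite{Kuz07,Ren17,Per}.
The following proposition completes the proof of Theorem \ref{thm:main}.

\begin{nprop}\label{prop:HPD}
There is a $D^b(\PP(L))$-linear equivalence $\cD_L\cong\cD_L^\vee$.
\end{nprop}
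\begin{proof}
Let $\widetilde L$ be the blow-up of $L$ at the origin, and put $\cZ'=[V^k\times\widetilde L/G]$.
This is an LG model over $\PP(L)$, and it contains $\cZ_-$ as an open substack.
It also contains the locus $\cM$ where all $v_i\ne0$, which is the total space of $\cO(-\one)\boxtimes\cO(-1)$ over $[P/\Gamma]\times\PP(L)$.
Proposition \ref{prop:Knorrer} gives $D^b(\cH)\cong D^b(\cM,W)$.
Under this equivalence, $\iota_*$ becomes restriction to the zero section.

Call a factorisation on $\cZ'$, $\cZ_-$ or $\cM$ \emph{standard} if its underlying bundle is $\bigoplus_j\cO(U_j)\otimes\cO_{\PP(L)}(j)$, where the $U_j$ have weights in $\Delta_0$.
Let $\cN\subset D^b(\cZ',W)$ be generated by the standard factorisations.
It is stable under tensoring with $D^b(\PP(L))$.
We show that the two restriction functors, which are linear over $\PP(L)$, identify $\cN$ with $\cD_L$ and with $\cD_L^\vee$.

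Let $a,b\in\Delta_0$, and forget $\Gamma$.
The derived pushforward of $\cO(b-a)$ from $\cZ'$ to $\PP(L)$ is
\[
\bigoplus_{j\ge0}\Hom_P(\cO(a),\cO(b+j\one))\otimes\cO_{\PP(L)}(j).
\]
For the pushforward from $\cZ_-$ we must sum over all $j\in\ZZ$.
The extra terms vanish, since $a\ge0$ while $b+j\one$ has a negative entry for $j<0$.
For the pushforward from $\cM$ we must replace $\Hom_P$ by $\RHom_P$, which changes nothing by \eqref{eq:vanishing}.
By Lemma \ref{lem:Cech}, both restriction functors are fully faithful on $\cN$.
Moreover, every standard factorisation on $\cZ_-$ or $\cM$ extends to $\cZ'$.

Standard factorisations on $\cZ_-$ lie in $\cD_L$.
Conversely, $\cO(\one)\cong\cO_{\PP(L)}(-1)$ on $\cZ_-$ up to shift, so by Proposition \ref{prop:windows} every object of $\cD_L$ has a standard representative.

Standard factorisations on $\cM$ lie in $\cD_L^\vee$.
For the converse, consider the line bundles $\cO(a)\boxtimes\cO(j)$ on $P\times\PP(L)$, with $a\in S_+$ and $0\le j<l$.
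They form a full strong exceptional collection, and by \eqref{eq:vanishing} they have no higher Exts on $\cM$.
By Lemma \ref{lem:tilting}, every object of $\cD_L^\vee$ is represented by a factorisation built from them.
After cancelling contractible summands, we may assume that its differential has no non-zero component between isomorphic line bundles along the zero section.
Its restriction to the zero section is then a minimal complex in this collection.
Minimal complexes are unique in their homotopy class.
So this one lies in $\cA_0\boxtimes D^b(\PP(L))$ only if all its terms do, that is, only if the factorisation is standard.
\end{proof}

\section{Geometric interpretation of $\cD_L$}
This section proves Theorem \ref{thm:geometric}.

The natural functor from $\cD_L$ to the category of $\Gamma$-equivariant objects in $\cD_L^1$ is fully faithful, since morphisms on both sides are $\Gamma$-invariant morphisms in $\cD^1_L$.
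Every equivariant object is a direct summand of an induced one, and induced objects lie in the image.
So it suffices to see that $\cD_L\cong\cW(S_-)$ is idempotent complete.
The closed degree $0$ endomorphisms of a minimal factorisation form a finite-dimensional algebra.
Idempotents up to homotopy therefore lift to strict idempotents, and these split.
This proves the first claim of the theorem.

From now on $\Gamma$ is trivial.
Put
\[
\Delta'=\{a\in\Delta\mid (a^-)_k<a_k\},
\]
and let $\cD'\subseteq\cD_L$ consist of the objects whose weights at all points $(0,f)$ lie in $\Delta'$.
In a chain of Lemma \ref{lem:Delta}(1), the last coordinate takes every value in its residue class.
The least element with a given last coordinate is the only such element lying in $\Delta'$.
Hence $\Delta'/\ZZ\one$ has $n^{k-1}$ elements.
Also, $\Delta'$ contains every element of $\Delta$ of period $n$, so $\Delta'=\Delta$ if $\gcd(n,k)=1$.
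The rest of Theorem \ref{thm:geometric} follows from the next two propositions.

\begin{nprop}
If $Y$ has codimension $n$, then $\cD'\cong D^b(Y)$.
\end{nprop}
\begin{proof}
Let $\cU\subset\cZ_-$ be the locus where $v_1,\dots,v_{k-1}$ are non-zero.
It is the total space of $V\otimes\cO(-1,\dots,-1)\boxtimes\cO(-1)$ over $B=\PP(V)^{k-1}\times\PP(L)$.
We move the $R$-charge from $L$ to the last copy of $V$.
Then Proposition \ref{prop:Knorrer} gives $D^b(\cU,W)\cong D^b(Y)$, and we must show that restriction $\cD'\to D^b(\cU,W)$ is an equivalence.

Let $a,b\in\Delta'$ and $c=b-a$.
The derived pushforward of $\cO(c)$ from $\cU$ to $\PP(L)$ is
\[
\bigoplus_{j\ge-c_k}H^\bullet\bigl(\PP(V)^{k-1},\cO(c_1+j,\dots,c_{k-1}+j)\bigr)\otimes\Sym^{c_k+j}V^\vee\otimes\cO_{\PP(L)}(j).
\]
Higher cohomology occurs only if $(a,b+j\one)$ is $I$-crossed with $k\notin I$.
By Lemma \ref{lem:Delta}(3), this would give $a-ne_I=b+j\one\le a^-$, contradicting $(a^-)_k<a_k$.
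So the pushforward agrees with the one from $\cZ_-$.
Full faithfulness follows from Proposition \ref{prop:windows}(2) and Lemma \ref{lem:Cech}.

Apply Proposition \ref{prop:exchange} to $\PP(V)^{k-1}$, the cube $[-n,n]^{k-1}$ and the function $x\mapsto(\Phi(x,0),|x|)$.
Its components are exchange-convex, and its minima are the $x$ with $(x,0)\in\Delta'$.
Hence the line bundles
\[
\cO(a)=\cO(a_1-a_k,\dots,a_{k-1}-a_k)\boxtimes\cO(-a_k),\qquad a\in\Delta',\quad 0\le a_k<l,
\]
form a full strong exceptional collection on $B$.
By the formula above they have no higher Exts on $\cU$, since only $j>-l$ occurs.
Lemma \ref{lem:tilting} represents every object on $\cU$ by a factorisation built from them.
This factorisation extends to $\cZ_-$ because the Hom spaces agree, and the extension lies in $\cD'$.
\end{proof}

\begin{nprop}
For $a\in\Delta_0\setminus\Delta'$, the functor $E\mapsto E\otimes\cK_a$ embeds $D^b(\PP(L))$ in $\cD_L$.
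The images, suitably ordered and followed by $\cD'$, form a semiorthogonal decomposition of $\cD_L$.
\end{nprop}
\begin{proof}
For $\cF\in\cD_L$, let $\cF_a\in D^b(\PP(L))$ be the $T_0$-invariant part of $\cF\otimes\cO(-a)$ restricted to $0\times(L\setminus0)$.
Lemma \ref{lem:K} gives
\[
\RHom(\cF,\cO_{\PP(L)}(j)\otimes\cK_a)\cong\RHom_{\PP(L)}(\cF_a,\cO(j)).
\]
This space is finite-dimensional, and it vanishes for all $j$ exactly when $\cF_a=0$.

Let $a,b\in\Delta_0\setminus\Delta'$, so that both periods are less than $n$.
By Lemma \ref{lem:staircase}, we have $(\cK_a)_a=\cO$.
So each functor is fully faithful, and its image is generated by an exceptional collection.
By the same lemma, $(\cK_b)_a=0$ for $a\ne b$, unless $a-b^-\in\ZZ\one$.

The map $b\mapsto b^-$ permutes $\Delta/\ZZ\one$, and each of its cycles meets $\Delta'/\ZZ\one$.
It therefore has no cycles in the complement of $\Delta'/\ZZ\one$, and the images can be ordered semiorthogonally.
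Together they generate a left admissible subcategory.
Its left orthogonal consists of the $\cF$ with $\cF_a=0$ for all $a\in\Delta_0\setminus\Delta'$, which is $\cD'$.
\end{proof}

\end{document}
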